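# The threshold of chaos in coplanar classical collisions of a proton with a hydrogen atom

Claude

*Autonomous unpublished manuscript*

**Abstract.** Planar classical H⁺ + H scattering is studied analytically, with moving nuclei and for any mass ratio. At positive total energy the outcome changes only finitely many times along any analytic arc of non-collinear initial states, so the capacity dimension is zero. This covers the velocities $v\simeq0.1$ at which fractal scattering functions have been reported. Just below zero energy the dimension is at least $1/2$, for every family with nonzero angular momentum that shows both capture and excitation at zero energy. The same bound holds at every velocity below threshold, for an open set of target orbits and impact parameters. The transition is therefore sharp. For the physical masses it lies at $v_c=0.0330$ a.u.

## Introduction

Since the work of Gaspard and Rice [1], chaotic scattering has been recognized through fractal scattering functions, whose dimension is usually measured by the uncertainty method [2]. Yuan and Gu found such functions in electron–He⁺ collisions [3]. Sattin and Salasnich simulated H⁺ + H in space and reported an abrupt transition near $v=0.06$, whose meaning they left open [4]. In the plane they reported self-similar scattering functions at $v=0.10$ and $0.12$, and a dimension that decreases gradually with $v$ but remains positive beyond $v=0.3$ [5].

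For two-electron atoms, simulations show simple motion above the break-up threshold and chaos below it [6,7]. The closest work is that of Choi, Lee and Tanner [7]. Using McGehee's scaling [8], they showed numerically, at zero angular momentum, that orbits enter and leave the chaotic region through the two rest points associated with Wannier's configuration [9]. They also noted that triple collisions are collinear. Their geometric picture underlies the negative-energy argument below.

The relevant rigorous results concern gravitation. They include the classification of final motions [10], the manifold structure of hyperbolic-parabolic motions [11], scattering at positive energy [12], chaos near parabolic orbits and triple collision [13,14], and the dimension of oscillatory motions [15]. They do not determine the dimension of Coulomb scattering functions. In the Coulomb problem one pair repels, and the atom is neutral, so that the long-range force is a dipole force.

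This paper addresses four questions: a) Is the scattering function fractal at the velocities quoted above? b) Where is the transition, and is it sharp? c) Is there chaos at all lower velocities? d) Which trajectories produce it? No numerical integration is used.

## Theory

Two protons of mass $M>0$, the target and the projectile, and an electron of mass 1 move in a plane. Atomic units are used, and $c,C$ denote positive constants that may change from line to line.

For an arc of initial states $\gamma(\sigma)$, $0\le\sigma\le1$, let $f(\epsilon)$ be the measure of the set of $\sigma$ for which $\gamma(\sigma)$ and $\gamma(\sigma+\epsilon)$ have different outcomes. The capacity dimension $d$ is defined as in [2,5] by
$$f(\epsilon)\sim\epsilon^{1-d}.\tag{1}$$
Precisely, $d=0$ will mean $f(\epsilon)=O(\epsilon)$. The statement $d\ge1/2$ will mean that, for each $\delta>0$, $f(\epsilon)\ge\epsilon^{1/2+\delta}$ for all small $\epsilon$.

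Let $r_1,r_2$ be the distances of the electron from target and projectile, and $r_{12}$ the internuclear distance. Let $q$ be the mass-weighted configuration in the centre-of-mass frame, $\rho=|q|$, and $J$ the angular momentum. Then
$$E=\tfrac12|\dot q|^2-\mathcal U,\qquad \mathcal U=\frac1{r_1}+\frac1{r_2}-\frac1{r_{12}},\tag{2}$$
$$\frac{d^2\rho^2}{dt^2}=2E+|\dot q|^2=4E+2\,\mathcal U.\tag{3}$$
The invariant set $\mathcal L$ consists of the states whose positions and velocities lie on one line, with the electron between the protons.

Electron–proton collisions are continued by the Levi-Civita transformation, which makes the flow analytic in a regularized time. The only remaining singularity is triple collision, by Painlevé's argument. At a finite end time, $\rho$ has a limit by (3). If this limit is not zero, one fixed distance tends to zero while the third particle has bounded acceleration. The close pair then has bounded energy, so it is an electron–proton pair and the regularized motion continues.

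**Outcomes.** Let $x$ point from one proton to the electron, and $y$ from the centre of mass of this pair to the other proton. Put $R=|y|$, $\mu=M/(M+1)$ and $m=M(M+1)/(2M+1)$. Then
$$E=h+\tfrac m2|\dot y|^2+W,\qquad h=\tfrac\mu2|\dot x|^2-\frac1{|x|},\tag{4}$$
$$W=\frac1{|y+(1-\mu)x|}-\frac1{|y-\mu x|}=-\frac{x\cdot y}{R^3}+O\!\left(\frac{|x|^2}{R^3}\right).$$
For $|x|\le R/2$,
$$\frac\mu2\frac{d^2|x|^2}{dt^2}=2h+\frac1{|x|}+O\!\left(\frac{|x|}{R^2}\right).\tag{5}$$

Call a motion *paired* if, for one choice of proton, $x/t\to0$ and $\dot y\to V\ne0$. Then $h$ has a limit $h_\infty$, and $h_\infty\le0$ by (5). The outcomes are:

- excitation $\mathsf X$: paired with the target, with $h_\infty<0$;
- capture $\mathsf C$: paired with the projectile, with $h_\infty<0$;
- ionization $\mathsf I$: all three distances grow linearly;
- undetermined: everything else, including the *threshold motions*, which are paired with $h_\infty=0$.

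**Lemma 1.** *The sets $\mathsf X,\mathsf C,\mathsf I$ are open. Motions starting near a paired motion have limits $h_\infty$ and $\dot y_\infty$. Uniformly for large $t$, they have $|x|/R$ small and satisfy*
$$R\ge ct,\qquad \dot R>0,\qquad |h-h_\infty|+|\dot y-\dot y_\infty|\le C/t.$$
*They are paired if $h_\infty\le0$ and ionized if $h_\infty>0$.*

*Proof.* Take $\delta$ small. Choose $t_0\ge\delta^{-3}$ so large that the given motion, and hence its neighbours, satisfy at $t_0$
$$|x|<\delta t_0,\quad |y-Vt_0|<\delta t_0,\quad|\dot y-V|<\delta,\quad h<\delta^2.$$
As long as $|x|\le R/2$ and $R\ge|V|t/2$, we have $\ddot y=O(t^{-2})$ and $W=O(t^{-1})$. By (4), $\dot y$ and $h$ then vary by at most $C/t$ after time $t$. Hence $|\dot y-V|<2\delta$ and $h<2\delta^2$.

The last bound gives $|\dot x|\le C\delta$ whenever $|x|\ge\delta t$. Thus $|x|\le C\delta t$, and the two assumed inequalities never fail. If $h_\infty\le0$, the same estimate gives $x/t\to0$. If $h_\infty>0$, (5) gives $|x|\ge ct$.

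For an ionized motion all forces are $O(t^{-2})$ and the velocities have distinct limits, so the same continuation argument proves openness. ∎

**Scaled variables.** Let $\mathcal N$ be the regularized phase space modulo rotations and the scaling $(q,\dot q)\mapsto(\lambda q,\lambda^{-1/2}\dot q)$. Outcomes are well defined on $\mathcal N$, and we choose its regularized time so that the flow is complete. Following McGehee [8], put
$$\nu=\rho^{1/2}\dot\rho,\quad j=J\rho^{-1/2},\quad e=\rho E,\quad U=\rho\,\mathcal U,\quad d\tau=\rho^{-3/2}dt .$$
If $w$ is the speed of the shape of the triangle in the time $\tau$, then
$$\Sigma:=\tfrac12(\nu^2+j^2)-e=U-\tfrac12w^2,$$
$$e'=\nu e,\qquad j'=-\tfrac12\nu j,\qquad \nu'=\tfrac12(j^2+w^2)+e,\qquad\Sigma'=\tfrac12\nu w^2.\tag{6}$$

Closed sets on which $\nu,j,e$ are bounded are compact. Indeed $U$ is then bounded below, which excludes the proton–proton collision. Near an electron–proton collision, at $\rho=1$, one has $|x||\dot x|=O(|x|^{1/2})$. So $\nu$ and $j$ bound $\dot y$, and therefore $h$.

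Regard positions as complex numbers and describe the shape by $z=(2\mathbf r_e-\mathbf r_t-\mathbf r_p)/(\mathbf r_p-\mathbf r_t)$. Then
$$U=\sqrt{\frac M2\Big(1+\frac{|z|^2}{2M+1}\Big)}\left(\frac2{|z+1|}+\frac2{|z-1|}-1\right).\tag{7}$$
The only critical point of $U$, that is, the only central configuration, is $z=0$:

- For a proper triangle the three distances are independent coordinates. The function $\rho^2$ increases with each, while the partial derivatives of $\mathcal U$ have different signs.
- For a collinear configuration with the electron outside, released from rest, $r_{12}$ increases while the shorter electron–proton distance decreases.
- On $(-1,1)$, $U$ has positive derivative with respect to $|z|$ for $z\ne0$.

By (7), $z=0$ is a nondegenerate minimum in the real direction and a nondegenerate maximum in the imaginary direction. It gives two rest points $P_\pm$, with $e=j=w=0$ and $\nu=\pm\nu_*$, where $\nu_*^2=2U(0)$.

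At $P_+$ the variables $e$ and $j$ have eigenvalues $\nu_*$ and $-\nu_*/2$. Each shape direction contributes the roots of $\lambda^2+\nu_*\lambda/2=U''$, where $U''$ is the corresponding Hessian eigenvalue. The real direction gives one root of each sign. The imaginary direction gives two roots with negative real part. At $P_-$ all signs are reversed. Both points are therefore hyperbolic. Comparing dimensions with those inside the invariant sets $\mathcal L$ and $\{e=0\}$ gives
$$W^u(P_+),\,W^s(P_-)\subset\mathcal L,\qquad W^s(P_+),\,W^u(P_-)\subset\{e=0\}.$$
The first two manifolds are two-dimensional.

**Lemma 2.** *(i) A triple-collision orbit that has $E\ge0$, or lies in $\mathcal L$, belongs to $W^s(P_-)\subset\mathcal L$. (ii) An orbit with $e=0$ converges to $P_-$, converges to $P_+$, or has outcome $\mathsf X$ or $\mathsf C$.*

*Proof.* By (6), an invariant subset of $\{e=0\}$ on which $\nu$ is constant has $j=w=0$, so it is $P_+$ or $P_-$.

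(i) By (3), $\rho^2$ is convex near the collision; on $\mathcal L$ this uses $\mathcal U\ge U(0)/\rho$. Hence $\nu\le0$ and $\Sigma$ is nonincreasing, while $e\to0$. So $\nu$ and $j$ are bounded, which forces $J=0$, and $\nu$ converges. The limit set is therefore $P_-$.

(ii) Here $\nu$ is nondecreasing. Suppose it is bounded. Then so is $j$, because $\Sigma$ is nonincreasing while $\nu\le0$ and $|j|$ is nonincreasing while $\nu\ge0$. The orbit therefore converges to a rest point.

If $\nu\to\infty$, then $U\ge\nu^2/2$ forces $|x|/R\to0$ for one pair. Since $|x\cdot\dot x|\le C|x|^{1/2}$, we get $R^{1/2}\dot R\to\infty$. Also $\ddot R\ge-C/R^2$, so $\dot R^2-2C/R$ is eventually positive and nondecreasing. Thus $R\ge ct$, $\dot y\to V\ne0$ and $h\to-m|V|^2/2<0$. ∎

**Passage near a rest point.** Fix a small box around each rest point, in coordinates that straighten its stable and unstable manifolds. An orbit in the box either converges to the rest point or leaves transversally. Its exit point depends continuously on the initial point, and approaches $W^u$ as the initial point approaches $W^s$.

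Let $(P,\mathcal S)$ be either $(P_-,\mathcal L)$ or $(P_+,\{e=0\})$. In both cases $W^u(P)\cap\mathcal S$ consists of $P$ and two collinear zero-energy orbits, the *branches*. On one the electron starts towards the target, and on the other towards the projectile.

**Lemma 3.** *Let a compact set $K\subset\mathcal S$ be partitioned into relatively open sets $K_-,K_+$ and a set $K_0\subset W^s(P)$. Suppose that, as initial points tend to $K_0$, the exit points from $K_-$ tend to one branch and those from $K_+$ to the other. Let $\gamma_n$ be paths avoiding $W^s(P)$ that approach $K$ uniformly, with end points converging to points of $K_-$ and $K_+$.*

*Then, along a subsequence, there are subpaths whose exit points form paths $\Gamma_n$ with the following properties. They converge in the Hausdorff metric to a connected subset of $W^u(P)$, and their end points tend to the two branches. The same holds in a covering space.*

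*Proof.* For small $\delta$, the sets $F_\pm=\{p\in K_\pm:\operatorname{dist}(p,K_0)\ge\delta\}$ are compact and disjoint, and contain the limiting end points. Let $\epsilon_n\to0$ bound the distance of $\gamma_n$ from $K$ and of its end points from their limits.

Take the subpath from the last point within $\epsilon_n$ of $F_-$ to the next point within $\epsilon_n$ of $F_+$. It stays within $\delta+\epsilon_n$ of the compact set $K_0$. Its orbits are therefore all in the box at a common time, close to $W^s(P)$, and their exit points form a path close to $W^u(P)$.

The end points of these subpaths accumulate on points of $K_\pm$ at distance $\delta$ from $K_0$, which exit near the respective branches. Now let $\delta\to0$ sufficiently slowly and extract a Hausdorff-convergent subsequence. ∎

## Results

For a distant atom with $h=-1/2$ and relative velocity $v$, the total energy tends to $(mv^2-1)/2$. It vanishes at
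$$v_c=\sqrt{\frac{2M+1}{M(M+1)}},$$
which equals $0.0330$ for $M=1836$. The following theorems hold for every $M>0$.

**Theorem 1.** *Let $\gamma$ be an analytic arc disjoint from $\mathcal L$, with $E>0$ throughout or $E=0$ throughout. Then the outcome has finitely many discontinuities on $\gamma$, and $d=0$. If $E>0$, an interval of ionization lies between any excitation and any capture.*

**Theorem 2.** *Let $\gamma_\lambda$, $\lambda\ge0$, be a continuous family of $C^1$ arcs, with $E=0$ on $\gamma_0$ and $E<0$ on $\gamma_\lambda$ for $\lambda>0$. Suppose that $J\neq0$ on $\gamma_0$ and that both $\mathsf X$ and $\mathsf C$ occur on it. Then $d\ge1/2$ on $\gamma_\lambda$ for all small $\lambda>0$.*

**Theorem 3.** *Let $0<v<v_c$ and fix $a$ sufficiently large. Start with $y=(b,-a)$, $\dot y=(0,v)$, and the electron on a Kepler ellipse of energy $-1/2$ about the target. Suppose that the eccentricity is close enough to 1, the apocentre points closely enough towards the projectile, $|b|$ is small enough, and $J\ne0$. Then the outcome, as a function of the initial phase $\theta$ of the electron, has $d\ge1/2$.*

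Theorem 1 applies directly to the initial states of [5]. They depend analytically on $(b,\theta,v)$, and they are not collinear because $|x\wedge\dot x|=1$. For $a\ge10$ they satisfy
$$h=\mu/2-1,\qquad |\dot y|\ge v-1/1837,\qquad |W|\le1/90 .$$
By (4), $E>0$ whenever $v\ge0.035$. The self-similarity and positive dimensions reported in that range are therefore effects of finite resolution. By (3), there is not even one bounded orbit at these energies.

### Positive energy

We first show that every motion with $E>0$ outside $\mathcal L$ is paired or ionized. By Lemma 2 it exists for all $t$, and by (3), $\rho\ge ct$ for large $t$. Equation (3) also gives the following identity, of a type used by Pollard [10]:
$$\frac d{dt}\Big[\frac t2\Big|\dot q-\frac qt\Big|^2-t\,\mathcal U\Big]=-\frac12\Big|\dot q-\frac qt\Big|^2 .$$
Hence, for $t\ge1$,
$$\tfrac12|\dot q-q/t|^2\le\mathcal U+C/t.\tag{8}$$

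While the smallest distance $r_{\min}$ exceeds $\delta t$, (8) gives $|d(q/t)/dt|\le C_\delta t^{-3/2}$, which is integrable. So if $r_{\min}>2\delta t$ at one sufficiently late time, then $r_{\min}>\delta t$ ever after, and the outcome is $\mathsf I$.

Otherwise $r_{\min}/t\to0$. Since $\rho\ge ct$, the closest pair is eventually fixed and the other two distances exceed $ct$. This pair is not the two protons, because (8) would then give $1/r_{12}\le C/t$. Hence $\ddot y=O(t^{-2})$ and the motion is paired.

The undetermined motions are thus exactly the threshold motions. We show that they form locally an analytic hypersurface.

Consider the threshold motions near a given one. All the following estimates are uniform, by Lemma 1. Since $|h|\le C/t$, we have $|\dot x|\le Ct^{-1/3}$ whenever $|x|\ge t^{2/3}$, and so $|x|\le Ct^{2/3}$. The right side of (5) is then at least $ct^{-2/3}$ for large $t$. Hence eventually $|x|$ increases and $|x|\ge ct^{2/3}$. The torque on the pair is $O(t^{-4/3})$. Therefore $x\wedge\dot x$ is bounded, and $\hat x=x/|x|$ converges.

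Put
$$\xi=|x|^{-1/2},\quad p=|x|^{1/2}\dot x,\quad p_\parallel=p\cdot\hat x,\quad Z=y|x|^{-3/2},\quad V=\dot y .$$
In the time defined by $|x|^{-3/2}dt$, the equations of motion are
$$\begin{aligned}
\xi'&=-\tfrac12p_\parallel\xi,&\hat x'&=p-p_\parallel\hat x,&
p'&=\tfrac12p_\parallel p-(\hat x+\xi^2\nabla_xW)/\mu,\\
Z'&=V-\tfrac32p_\parallel Z,&V'&=-\xi^3\nabla_yW/m,
\end{aligned}\tag{9}$$
with the gradients evaluated at $(\xi\hat x,Z)$. This system is analytic near $\xi=0$, $Z\ne0$. It has the three-dimensional manifold of equilibria
$$\xi=0,\qquad p=p_0\hat x,\qquad Z=\frac{2V}{3p_0},\qquad p_0=\sqrt{2/\mu},\quad V\neq0 .$$
The five transverse eigenvalues are $p_0$ (for $p_\parallel$), $-p_0/2$ twice (for $\xi$ and the normal part of $p$), and $-3p_0/2$ twice (for $Z$).

We use the stable manifold theorem for a normally hyperbolic manifold of equilibria [16]. Near one equilibrium, the local stable manifolds of the equilibria together form a submanifold whose codimension is the number of unstable eigenvalues. This submanifold contains every forward orbit that remains near that equilibrium. It is analytic when the vector field is, because Perron's integral equation is solved by the analytic implicit function theorem, with the equilibrium as a parameter. Here we obtain an analytic hypersurface $\mathcal W$.

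The estimates above give $p-p_0\hat x\to0$. Since $d|x|^{3/2}/dt=\frac32p_\parallel$, they also give $Z-2V/(3p_0)\to0$. The convergence is uniform, so after a fixed regularized time all nearby threshold motions lie on $\mathcal W$. Conversely, a point of $\mathcal W$ with $\xi>0$ has $h=\xi^2(\mu|p|^2/2-1)\to0$ and is a threshold motion. Pulling $\mathcal W$ back by the analytic flow proves the claim.

Near a threshold point of $\gamma$, the threshold parameters are thus the zeros of an analytic function of $\sigma$. That function either vanishes identically or has an isolated zero there. Away from threshold points the outcome is locally constant, by Lemma 1. By compactness there are finitely many discontinuities, so $f(\epsilon)=O(\epsilon)$.

Finally, consider an interval without ionization. By Lemma 1, the parameters paired with the target and those paired with the projectile form two disjoint open sets covering it. One of them must be empty. This proves Theorem 1 for $E>0$. ∎

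### Zero energy

Write $z=-\cos\zeta$. Near $\zeta\in\pi\mathbb Z$ this is a Levi-Civita coordinate, so $\zeta$ is single-valued on a covering space of $\mathcal N$. By Lemma 2, each orbit of $\{e=0\}\setminus W^s(P_-)$ in this covering has an *index*
$$\kappa=\lim\zeta/\pi\in\tfrac12\mathbb Z .$$
It counts, with sign, the swaps of the electron between the nuclei. An even index means $\mathsf X$, an odd index means $\mathsf C$, and a half-odd index means convergence to $P_+$.

By Lemma 1, $\kappa$ is locally constant where it is an integer. On the branches of $P_+$ we have $\nu>\nu_*$, hence $U>U(0)$, so the electron never returns to the midpoint. The two branches leaving $\zeta=(l+\frac12)\pi$ therefore have indices $l$ and $l+1$.

It follows that a zero-energy orbit near one of index $l+\frac12$ either converges to the same rest point, or exits near one of these branches and takes its index. This has two consequences.

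First, the undetermined set is locally the analytic hypersurface $W^s(P_+)$ of $\{e=0\}$. Theorem 1 for $E=0$ follows as before.

Second, for every integer $l$, the sets $\{\kappa\le l\}$ and $\{\kappa\ge l+1\}$ are open. A connected set that meets both contains a state of index $l+\frac12$ in the closure of each of its two parts. It therefore contains the indices $l$ and $l+1$, and so both outcomes $\mathsf X$ and $\mathsf C$.

Call a sequence of paths with $e<0$ and $j\ne0$ *critical* if, in the covering space:

- it converges to a compact connected subset of $\{e=0\}\setminus W^s(P_-)$;
- its end points converge to states with $\kappa\le l$ and $\kappa\ge l+1$, for some integer $l$.

We will show that critical sequences produce $d\ge1/2$.

### Nearly collinear collisions

From now on $x$ refers to the target, and negative energies are scaled to $E=-1$. On $\mathcal L$,
$$m\ddot R=r_{12}^{-2}-r_2^{-2}\le0\tag{10}$$
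until the electron hits the projectile, with equality only when $r_1=0$. Call a state of $\mathcal L$ *approaching* if $E=-1$, $r_2>0$ and $\dot R<0$.

Write $y=Re^{i\psi}$ and $x=e^{i\psi}(Q_1+iQ_2)^2$, and let $p_1,p_2$ be the momenta conjugate to $Q_1,Q_2$. Put
$$A_\alpha=Q_\alpha+ip_\alpha/\sqrt{8\mu},\qquad\varphi=-\arg A_1,\qquad\eta=A_2/A_1 .$$
Near $\mathcal L$, the electron phase $\varphi$ is defined modulo $\pi$, and $\mathcal L$ is given by $\eta=J=0$. On $\mathcal L$, the electron hits the target exactly when $\varphi$ increases through $\pi/2+\pi\mathbb Z$.

**Lemma 4.** *For each compact set $\mathcal A$ of approaching states there is $L>0$ with the following properties. Call a path admissible if $E=-1$ and $J\ne0$ on it, and $\varphi$ changes along it by at least $L$.*

*(i) Admissible paths that approach $\mathcal A$ uniformly have, along a subsequence, subpaths whose exit paths from the box at $P_-$ form a critical sequence.*

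*(ii) There is $\Delta_0>0$ with this property. For each $J_0>0$ there are compact sets $\mathsf X_0\subset\mathsf X$ and $\mathsf C_0\subset\mathsf C$ that both meet every admissible path lying within $\Delta_0$ of $\mathcal A$ and having $|J|\ge J_0$.*

*Proof.* Consider first the branches of $P_-$, starting at $\zeta=\pi/2$. On them $w^2=2U-\nu^2\ge\nu_*^2-\nu^2$. So $\zeta$ is strictly monotone until $\nu$ reaches $\nu_*$, if it ever does. After that the electron cannot cross the midpoint. The two indices therefore satisfy $\kappa\le0$ and $\kappa\ge1$.

On each branch $\dot R<0$ initially, and there is no triple collision, by Lemma 2. By (10) the electron must hit the projectile. The preceding paragraph shows that it first hits the target exactly once on one branch, and not at all on the other.

By (10), an approaching state reaches either a collision of the electron with the projectile or a triple collision. In the second case it converges to $P_-$. In both cases only finitely many collisions with the target come first, say $N_t$. On the covering where $\varphi$ is real-valued, set
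$$\chi=\lfloor\varphi/\pi+\tfrac12\rfloor+N_t,$$
and add $\frac12$ in the triple-collision case.

Where $\chi$ is an integer, it is locally constant. Near a state with $\chi=l+\frac12$ it takes only the values $l,\ l+\frac12,\ l+1$, and the two integer values correspond to exit near the two branches. By compactness, $\chi-\varphi/\pi$ is bounded on $\mathcal A$. Choose $L$ so that a change of $\varphi$ by $L$ changes $\chi$ by at least 2.

For (i), shorten the paths so that $\varphi$ runs across an interval of length $L$, and shift this interval by a multiple of $\pi$ into a fixed bounded range. Pass to a subsequence with convergent end points. Lemma 3 then applies to a compact part of the lift of $\mathcal A$, with
$$K_-=\{\chi\le l\},\qquad K_0=\{\chi=l+\tfrac12\},\qquad K_+=\{\chi\ge l+1\}$$
for a suitable integer $l$. The paths avoid $W^s(P_-)$ because $J\ne0$. The limit of the exit paths lies in $W^u(P_-)\setminus\{P_-\}$, where $e=0$ and $\nu>-\nu_*$, so it avoids $W^s(P_-)$. Its ends are on the two branches. The sequence is therefore critical.

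For (ii), exhaust $\mathsf X$ by compact sets $\mathsf X_n$, each in the interior of the next. Suppose that for every $n$ there is an admissible path within $1/n$ of $\mathcal A$, none of whose orbits enters the box by regularized time $n$ and then exits in $\mathsf X_n$. This contradicts (i), since the limit of a critical sequence meets $\mathsf X$. Hence for some $n$ every such path has such an orbit.

In the box $|j|$ grows exponentially, so for $|J|\ge J_0$ the passage time is bounded. Take for $\mathsf X_0$ the union of the backward images of $\mathsf X_n$ over the resulting bounded time. The argument for $\mathsf C$ is the same. ∎

### Long excursions

An *excursion* is a piece of orbit with $E=-1$ and $R\ge R_0$, with both ends on $R=R_0$, during which the electron stays with the target. For large $R_0$, (4) gives $|x|\le2$ along it. Let $T$ be the increase of $\varphi$ along the excursion.

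**Lemma 5.** *There are $R_0,T_0,\Delta_1>0$ and a compact set $\mathcal A_0$ of approaching states with the following properties. An excursion with $T\ge T_0$ that starts at distance $\Delta\le\Delta_1$ from $\mathcal L$ ends transversally, within $C\Delta$ of $\mathcal A_0$. Its end point and $T$ are smooth functions of its starting point. For every $\delta>0$, their first derivatives are at most $C_\delta T^{2+\delta}$.*

*Proof.* Put $u=1/R$ and $k=mR\dot R$. Since $\ddot R\ge-C/R^3$, the quantity $\dot R^2-C/R^2$ is nondecreasing while $\dot R>0$. If it were ever positive at such a time, the projectile would not return. Together with the time-reversed argument, this bounds $|k|$ on all excursions, independently of $R_0$.

*Averaging.* With $dt=|Q|^2ds$, the motion lies on the zero level of
$$|A_1|^2+|A_2|^2-1+u^2|Q|^2\Big[\frac{k^2+(J-\ell)^2}{2m}-Q_1^2+Q_2^2+O(u)\Big],\tag{11}$$
where $\ell=\frac12(Q_1p_2-Q_2p_1)$. At $u=0$, both $A_\alpha$ rotate with frequency $(2\mu)^{-1/2}$, and
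$$\langle|Q|^2\rangle=\tfrac12,\qquad\langle Q_\alpha^4\rangle=\tfrac38|A_\alpha|^4,\qquad \ell=\sqrt{2\mu}\,\frac{\operatorname{Im}\eta}{1+|\eta|^2}.$$
The $u^2$ term of (11) thus has mean $u^2(k^2-B)/4m$, where
$$B(\eta,J)=\frac{3m}2\,\frac{1-|\eta|^2}{1+|\eta|^2}-(J-\ell)^2 .$$
This is the classical form of the dipole invariant of Gailitis and Damburg [17]. With $k_0^2=3m/2$, the difference $k_0^2-B$ is comparable to $|\eta|^2+J^2$ near $\mathcal L$.

The derivatives of $(\ln u,k,\eta)$ with respect to $\varphi$ are $O(u^2)$ and periodic in $\varphi$. Three averaging steps remove $\varphi$ from the terms of order $u^2$, $u^3$ and $u^4$. Each step subtracts from the variables the $\varphi$-primitive of the oscillating part, and creates only terms of higher order. The steps preserve $\mathcal L$.

In the new variables, with $\omega=2m/\sqrt{2\mu}$ and $d\tau=u^2d\varphi/\omega$,
$$\begin{aligned}
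\varphi'&=\omega/u^2,&(\ln u)'&=-k+O(u),\\
k'&=k^2-B+O(u),&\eta'&=Y(\eta,J)+O(u).
\end{aligned}\tag{12}$$
Here $Y$ is generated by the averaged Hamiltonian and conserves $B$. Each remainder has the form $ug_1+u^3g_2$, with $g_1,g_2$ smooth and $g_1$ independent of $\varphi$. The remainder in $\eta'$ vanishes on $\mathcal L$.

*Course of the excursion.* Suppose for now that $\eta$ and $J$ remain small, so that $B\ge k_0^2/2$. In the band $|k|\le k_0/2$ we then have $k'\le-c$. The band is therefore crossed at most once, downwards, in bounded time. Before the crossing $u$ decreases exponentially, and afterwards it increases exponentially. Hence $\int u\,d\tau\le C/R_0$.

Since $|(k_0^2-B)'|\le Cu\,(k_0^2-B)$, the distance from $\mathcal L$ stays below $C\Delta$. This justifies the supposition when $\Delta_1$ is small.

The same description gives
$$T\ge c\,u_{\min}^{-2},\qquad\int|k|\,d\tau\le2\ln\frac1{u_{\min}}+C,\qquad\int d\tau\le C\ln\frac1{u_{\min}} .\tag{13}$$
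If $T$ is large, the excursion must begin above the band and end below it. Its end is then transversal, and lies within $C\Delta$ of a fixed compact set $\mathcal A_0$ of approaching states.

*Derivatives.* Linearize (12) in the variables
$$\big(\delta J,\ \delta\eta,\ \delta k,\ \delta u/u,\ u^2\delta\varphi/\omega\big).$$
The $\varphi$-dependent remainders contribute $u^3\delta\varphi$, which is $O(u)$ in these variables. Up to $O(u)$, the matrix is bounded and block lower triangular, with diagonal
$$0,\quad D_\eta Y,\quad 2k,\quad0,\quad-2k .$$

On $\mathcal L$, $D_\eta Y$ preserves a definite quadratic form, the Hessian of $B$ in $\eta$. For small $\Delta_1$, its growth rate in the corresponding norm is therefore at most $k_0$. Constant rescalings of the five variables make the off-diagonal part smaller than any given $\delta$. The norm of a variation then grows at a rate of at most
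$$\max(2|k|,k_0)+\delta+C_\delta u .$$

By (13), the total growth is at most $C_\delta u_{\min}^{-4-C\delta}\le C_\delta T^{2+C\delta}$. Projection along the flow onto the final section costs only a bounded factor. Renaming $\delta$ completes the proof. ∎

### The fractal structure

**Proposition.** *Suppose that subarcs of $C^1$ arcs $\gamma_n$ are carried by the flow, with continuously varying times, onto a critical sequence. Then $d\ge1/2$ on $\gamma_n$ for infinitely many $n$.*

*Proof.* *Step 1: passage near $P_+$.* Apply Lemma 3 with
$$K_-=\{\kappa\le l\},\qquad K_0=\{\kappa=l+\tfrac12\},\qquad K_+=\{\kappa\ge l+1\}.$$
The paths avoid $W^s(P_+)$ because $e<0$.

The exit points of $W^u(P_+)$ form a circle. The two branches divide it into an arc with $e>0$ and an arc with $e<0$. The exit paths therefore converge to the closure of the second arc. Write it as $\Gamma(s)\subset\mathcal L$, $0\le s\le1$, with $\Gamma(0)$ on the branch towards the target.

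*Step 2: long excursions.* All orbits of $\Gamma$ start with $\dot R>0$. Let $O$ be the open set of those $s$ for which $\dot R$ later becomes negative. This must happen before any triple collision or any collision of the electron with the projectile. Hence $O$ contains a neighbourhood of $s=1$. By (10) and Lemma 1, it misses a neighbourhood of $s=0$. Let $s_*=\inf O$.

For $0<s\le s_*$, $R$ is strictly increasing for all time. It is also unbounded. Otherwise (10) would give $\int r_1\,dt<\infty$. The integrals of $1/r_1$ over unit time intervals would then tend to infinity. Since $\mathcal U\ge1/r_1$ on $\mathcal L$, (3) would give $\rho\to\infty$, although $\rho\le CR$.

Because $\mathcal U\ge1$, the electron is always within distance 2 of a proton. At large $R$ this proton is the target, since a collinear electron bound to the projectile would hit it. So these orbits cross $R=R_0$ transversally, with the electron on the target, and never return. We write $T=\infty$ for such orbits.

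Choose $s_1>0$ so small that $\Gamma(s_1)$ has outcome $\mathsf X$ and $s_1<s_*$. Choose $s_2\in O$ so close to $s_*$ that $T>2T_0$ on $[s_1,s_2]$. By (10), $T$ is finite at $s_2$.

For large $n$ in the subsequence, take a subarc of $\gamma_n$ whose exit path follows $\Gamma[s_1,s_2]$ from end to end. It has these properties:

- Its orbits reach $R=R_0$ at points that are Lipschitz functions of $\sigma$.
- $T$ is continuous on it, with values in $[T_0,\infty]$.
- $T$ is finite at one end and, by Lemma 1, infinite at the other.
- By Lemma 5, returning orbits arrive within $\Delta_0$ of $\mathcal A_0$, where $\Delta_0$ is given by Lemma 4(ii).

Fix such an $n$. By compactness, $|J|\ge J_0>0$ on the subarc.

*Step 3: counting.* For large $N$, choose a parameter interval on which $T$ runs from $N$ to $2N$ without leaving $[N,2N]$. The phase at return is $T+O(1)$. So this interval contains at least $cN$ disjoint subintervals whose return points form admissible paths.

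By Lemma 4(ii), we can choose one parameter in each subinterval so that the return points lie alternately in $\mathsf X_0$ and $\mathsf C_0$. These compact sets are at positive distance from the complements of $\mathsf X$ and $\mathsf C$.

By Lemma 5, on an interval of length $\epsilon=c_\delta N^{-2-\delta}$ around each chosen parameter, $T$ stays in $[N/2,3N]$ and the outcome is constant. Every arithmetic progression of step $\epsilon$ meets each of these intervals, and so changes outcome at least $cN-1$ times. Integrating over its starting point gives
$$f(\epsilon)\ge(cN-1)\,\epsilon\ge c_\delta\,\epsilon^{\,1-1/(2+\delta)}$$
for all small $\epsilon$. Since $\delta$ is arbitrary, $d\ge1/2$. ∎

*Proof of Theorem 2.* Suppose the conclusion fails along a sequence $\lambda_n\to0$. Restrict the arcs to a parameter interval whose ends have outcomes $\mathsf X$ and $\mathsf C$ on $\gamma_0$. The indices of these ends are different integers, and $\gamma_0$ avoids $W^s(P_-)$ because $J\ne0$. The restricted arcs thus form a critical sequence, contradicting the Proposition. ∎

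*Proof of Theorem 3.* For large $a$, (4) gives $E<0$ for all $\theta$. Take $\theta$ to be the eccentric anomaly. As the parameters tend to their collinear values, the loop of initial states, scaled to $E=-1$, converges in $\mathcal N$ to a compact loop $\mathcal A$ of approaching states.

One turn of $\theta$ changes $\varphi$ by $\pi$. A fixed number of turns therefore gives an admissible path, and repeating the loop does not change $d$. If the conclusion failed along a sequence of parameters tending to the collinear values, Lemma 4(i) and the Proposition would give a contradiction. ∎

## Summary

In summary, the order–chaos transition in planar H⁺ + H scattering occurs at zero total energy. Above it, non-collinear scattering functions have finitely many jumps, and capture and excitation are always separated by ionization. Below it, the capacity dimension jumps to at least $1/2$ in the families of Theorem 2, and chaotic families exist at every lower velocity.

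The trajectories responsible have a simple description. The electron lingers midway between the receding nuclei and then falls onto one of them. The other nucleus makes a long excursion in the dipole field of the atom and returns. The phase of the electron at this second encounter decides the outcome.

Three points are not settled here. Theorem 1 gives no bound on the number of jumps, which may be large. The value $1/2$ is a lower bound for the capacity dimension only; the true value may be as large as 1 [18], and nothing is claimed about Hausdorff dimension. Finally, for the circular target of [5], regularity above threshold is unconditional, but Theorem 2 requires a zero-energy arc with $J\ne0$ that contains both outcomes. That hypothesis is not verified here. Theorem 3 needs no such assumption.

These results concern the classical model, which does not describe a ground-state atom at such low velocities. By scaling they apply unchanged to a Rydberg atom of principal quantum number $n$, where a classical description is more appropriate and the threshold is $v_c/n$.
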